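\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\cc}{\boldsymbol{c}}
\newcommand{\dd}{\boldsymbol{d}}
\newcommand{\ee}{\boldsymbol{e}}
\newcommand{\mm}{\boldsymbol{m}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\aalpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Rate}{\mathrm{Rate}}
\newcommand{\Error}{\mathrm{Error}}
\newcommand{\Leak}{\mathrm{Leakage}}
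\newcommand{\done}{\hfill$\blacksquare$}

\title{Optimal Density of Sparse Matrices for Wiretap Channel Coding and Secret Key Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how sparse the matrices of a secure code can be. For every discrete memoryless wiretap channel, the least information leakage of a code whose message matrix has $k$ rows of weight $w$ is $ke^{-[\Lambda+o(1)]w}$. The exponent $\Lambda$ depends only on the eavesdropper's channel, and it has a closed form when that channel is symmetric. It is attained at all rates up to the secrecy capacity, with semantic security and with encoding and decoding time $O(nw)$ for block length $n$. For secret key agreement from an arbitrary memoryless source, we give a single-letter formula for the least leakage that is exact up to a constant factor.
\end{abstract}

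\section{Introduction}
This paper finds the least density of the matrices used in codes for the wiretap channel \cite{W75}\cite{CK78} and for secret key agreement \cite{Mau93}\cite{AC93}. We work in the framework of Muramatsu and Miyake \cite{MM09}, where the channel input $\xx$ of length $n$ satisfies $A\xx=\cc$ and the message is $B\xx$. Their main theorem implies that matrices with $O(\log n)$ nonzero entries per column achieve the secrecy capacity. The secrecy there is weak, and the encoder and decoder use exhaustive search. They later obtained strong secrecy \cite{MM11}, and a sum-product implementation of stochastic encoders of this type is proposed in \cite{Mur14}.

We associate an exponent $\Lambda$ with the eavesdropper's channel. Theorem~\ref{thm:direct} gives codes in which $A$ has bounded row and column weights, $B$ has $k$ rows of weight at most $w$, and the total leakage is at most $ke^{-[\Lambda-o(1)]w}$ for every message distribution. The weight $w$ may range from a large constant to a small multiple of $n$, and encoding and decoding take $O(nw)$ operations. Theorem~\ref{thm:converse} shows that no encoder has a better exponent. Thus the threshold for strong secrecy is $w\sim[\log n]/\Lambda$ at every positive rate. For a binary symmetric eavesdropper with crossover probability $p<1/2$, we have $\Lambda=-2\log(1-2p)$. For key agreement, and for symmetric eavesdroppers, we locate the threshold up to an additive constant (Theorem~\ref{thm:ska} and Corollary~\ref{cor:sym}).

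Sparse-graph codes for the erasure wiretap channel are studied in \cite{TDCMM07}\cite{STBM11}. The strongly secure codes of \cite{STBM11} have a sparse generator matrix, which does not make $B$ sparse. Efficient capacity-achieving schemes are known from polar codes \cite{MV11}\cite{GB17} and from universal hashing \cite{HM10}\cite{BT12}, again without a sparse $B$. Sparse matrices for randomness extraction are studied in \cite{ZB12}\cite{BG13}, and \cite{BG13} finds the optimal density up to a constant factor for worst-case sources. To our knowledge, the optimal constant was not known for wiretap codes even on the binary symmetric channel. Nor do we know of an earlier capacity-achieving code for general channels with sparse $A$ and $B$ and provably efficient encoding and decoding.

Several ideas are borrowed. The converse treats $B$ row by row, as in \cite{SU03}\cite{BG13}. The comparison with erasure channels comes from \cite{PW17}\cite{OP22}. A related reduction, and the exponential decay of the leakage from additive shares, appear in \cite{DDF14}\cite{GM24}. Amplifying the secrecy of an inner code goes back to \cite{MW00}. Our inner code combines binning \cite{MM11}\cite{YAG14} with seed recycling \cite{BT12}, and errors are corrected by cascaded expander codes \cite{SS96}\cite{Spi96}. The use of two samples from a posterior distribution is familiar from \cite{Mon05}.

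\section{Definitions and Notations}
Logarithms are natural and all alphabets are finite. The alphabet of $X$ is $\F\equiv\mathrm{GF}(q)$. The number of nonzero entries of a vector or matrix is denoted by $\wt(\cdot)$, and
\[
 \C_{AB}(\cc,\mm)\equiv\{\xx: A\xx=\cc,\ B\xx=\mm\}.
\]
An \emph{operation} is a field or index operation, a table look-up, or a draw from a fixed finite distribution. Constants implied by $O(\cdot)$ and $\Omega(\cdot)$ do not depend on $n$ or $w$.

Let $d(P,Q)\equiv\frac12\sum_z|P(z)-Q(z)|$ and $h^2(P,Q)\equiv\sum_z[\sqrt{P(z)}-\sqrt{Q(z)}]^2$. We use the standard inequalities $h^2\leq 2d$, $h^2\leq D$, and $2d^2\leq D$ (Pinsker), where $D$ is the divergence. We also use the Chernoff bound: among $L$ independent events of probability at most $p$, at least $2pL$ occur with probability at most $e^{-pL/3}$.

Fix a nontrivial additive character $\chi$ of $\F$. For random variables $S\in\F$ and $T$, let
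\[
 \Phi(S|T)\equiv\sum_{t\neq0}E\left|E[\chi(tS)|T]\right|^2 .
\]
Then
\begin{equation}
 \frac{\Phi(S|T)}{2[q-1]}\leq\log q-H(S|T)\leq\Phi(S|T).
 \label{eq:fourier}
\end{equation}
The left inequality is Pinsker's inequality applied to each character. The right one holds because the divergence is at most the chi-square divergence, which Parseval's identity evaluates.

For a joint distribution $\mu_{XZ}$, let
\[
 \theta_t\equiv E\left|E[\chi(tX)|Z]\right|^2,
 \qquad
 \theta\equiv\Big[\prod_{t\neq0}\theta_t\Big]^{1/[q-1]}.
\]
If $H(X|Z)>0$, then $\theta<1$. For i.i.d.\ pairs $(X_i,Z_i)$ and $\ba\in\F^n$, the inequality of arithmetic and geometric means gives
\begin{equation}
 \Phi(\ba\cdot X^n|Z^n)=\sum_{t\neq0}\prod_{i}\theta_{ta_i}\geq[q-1]\theta^{\wt(\ba)}.
 \label{eq:amgm}
\end{equation}
Equality holds when all nonzero elements of $\F$ occur equally often in $\ba$.

\section{Leakage Exponent}
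Let $W\equiv\mu_{Z|X}$ be the eavesdropper's channel. The exponent measures how well one symbol can be hidden in a linear combination of channel inputs.

\begin{df}
A \emph{sharing scheme} of length $g$ is a vector $\ba\in\F^g$ together with a distribution of $X^g$ under which $S\equiv\ba\cdot X^g$ is uniform on $\F$. Let $I_g$ be the minimum of $I(S;Z^g)$ over all such schemes, where $Z^g$ is the output of $g$ uses of $W$. The \emph{leakage exponent} of $W$ is
\[
 \Lambda\equiv\lim_{g\to\infty}\frac1g\log\frac1{I_g}.
\]
\end{df}

We call $W$ \emph{symmetric} if the additive group of $\F$ acts on the output alphabet so that $W(z+a|x+a)=W(z|x)$. The next three lemmas are proved in the Appendix. The first is known \cite{PW17}\cite{OP22}.

\begin{lem}
\label{lem:erasure}
Let $M,T,U_1,\ldots,U_r$ be arbitrary random variables, and let $Z_i$ be the output of a channel with input $U_i$, where the channels act independently. Assume that any two rows $P,Q$ of the $i$-th channel satisfy $h^2(P,Q)\leq p_i/2$, where $p_i\leq1$. Let $\widetilde U_i$ equal $U_i$ with probability $p_i$ and be erased otherwise, independently of everything else. Then
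\[
 I(M;T,Z^r)\leq I(M;T,\widetilde U^r).
\]
\end{lem}

\begin{lem}
\label{lem:limit}
The limit $\Lambda$ exists in $[0,\infty]$, and $I_g\geq e^{-\Lambda g}/[8q]$ for every $g$.
\end{lem}

\begin{lem}
\label{lem:value}
\begin{enumerate}
\item For every input distribution, $\Lambda\geq\log(1/\theta)$.
\item If $W$ is symmetric, then $\Lambda=\log(1/\theta)$, where $\theta$ is evaluated at the uniform input.
\item If the rows of $W$ are linearly independent, then $\Lambda<\infty$.
\item Let $q=2$, and let $J_g$ be the minimum of $\Phi(X_1+\cdots+X_g|Z^g)$ over all distributions of $X^g$. Then, for every $g$,
\[
 \frac1g\log\frac1{J_g}\leq\Lambda\leq\frac1g\log\frac4{J_g}.
\]
\end{enumerate}
\end{lem}

The minimization defining $J_g$ is convex and invariant under permutations, so it has only $g+1$ variables. Hence $\Lambda$ can be computed to any accuracy for every binary-input channel.

\noindent{\bf Example 1:}
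At the uniform input, $\theta=[1-2p]^2$ for the binary symmetric channel with crossover probability $p$, and $\theta=1-p$ for the erasure channel with erasure probability $p$.

\noindent{\bf Example 2:}
One might expect $\Lambda=\max_{\mu_X}\log(1/\theta)$ in general. This is false. Let $W(0|0)=1$ and $W(0|1)=W(1|1)=1/2$. With $y\equiv1-\mu_X(1)/2$ we have $\theta=8y+4/y-11$, so that $J_1=8\sqrt2-11$ and $J_1^2>0.0984$. Giving the inputs $00,01,10,11$ the probabilities $0.18,0.24,0.24,0.34$ shows that
\[
 J_2\leq 0.085+\frac{0.07^2}{0.41}+\frac{0.025^2}{0.505}<0.0982 .
\]
Therefore $\Lambda>\log(1/J_1)=\max_{\mu_X}\log(1/\theta)$.

\section{Wiretap Channel Coding}
\label{sec:wiretap}
Let $\mu_{YZ|X}$ be a stationary memoryless channel. A code consists of a matrix $A$, a $k\times n$ matrix $B$, a vector $\cc$, a stochastic encoder that maps each $\mm\in\F^k$ into $\C_{AB}(\cc,\mm)$, and a decoder. We put
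\[
 \Rate\equiv\frac{k\log q}n,\qquad \Leak\equiv\max_{p_M}I(M;Z^n),
\]
and $\Error$ is the decoding error probability of the worst message. The leakage is not divided by $n$, and the maximum is over all message distributions. Hence $\Leak\to0$ means semantic security.

Our construction has the following components, whose parameters are chosen in Section~\ref{sec:proof-direct}:
\begin{itemize}
\item an inner code of fixed length $b$, which sends $\uu\in\F^\kappa$ as a random element of a coset $\C_{A_0B_0}(\cc_0,\uu)$;
\item a sharing scheme of fixed length $g$, which sends $s\in\F$ as $X^g$ conditioned on $\ba\cdot X^g=s$;
\item a $k\times N$ matrix $G$ with $\ell$ nonzero entries per row;
\item matrices $\Gamma_0,\ldots,\Gamma_{r-1}$ of bounded row and column weights, each of which shortens its input by a factor $\e$ or less.
\end{itemize}

\paragraph*{\bf Encoding}
\begin{enumerate}
\item Draw $\bs\in\F^N$ uniformly and put $\vv_0\equiv(\mm-G\bs,\bs)$.
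\item Compute $\vv_{i+1}\equiv\Gamma_i\vv_i$ for $0\leq i<r$.
\item Send $\vv_0,\ldots,\vv_{r-1}$ and $\lceil\e\sqrt n\rceil$ copies of $\vv_r$. Each of these vectors is padded with zeros and cut into pieces of length $\kappa$, and each piece is sent by the inner code.
\item Send each symbol of $\bs$ once more, by the sharing scheme.
\item Fill the remaining channel inputs with zeros.
\end{enumerate}
All blocks are drawn independently given $(\mm,\bs)$.

\paragraph*{\bf Decoding}
Decode the inner blocks and find $\vv_r$ by majority vote. For $i=r-1,\ldots,0$, correct the estimate of $\vv_i$ by using its syndrome $\vv_{i+1}$. Compute $\mm$ from $\vv_0$.

\paragraph*{\bf Matrices}
Each symbol sent in Step 3 is a linear form in at most $b$ coordinates of $\xx$, and each symbol sent in Step 4 is a linear form in at most $g$ coordinates. The matrix $B$ expresses $\mm=[\mm-G\bs]+G\bs$, reading the first term from Step 3 and the second from Step 4. Its rows have weight at most $b+\ell g$.

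The system $A\xx=\cc$ lists the checks of the inner blocks, the equations $\vv_{i+1}=\Gamma_i\vv_i$, the equality of consecutive copies of $\vv_r$, the equality of the two copies of $\bs$, and the zero padding. So $A$ has bounded row and column weights. The encoder samples from $\C_{AB}(\cc,\mm)$ with probability proportional to a product of weights on disjoint blocks of bounded length.

\begin{thm}
\label{thm:direct}
Let $\mu_X$ be any input distribution, and let
\[
 0<R<I(X;Y)-I(X;Z),\qquad 0<\lambda<\Lambda .
\]
There are constants $\tau,K,w_0>0$ such that, for all sufficiently large $n$ and all integers $w$ with $w_0\leq w\leq\tau n$, there is a code of the above form with $k=\lceil nR/\log q\rceil$ and
\begin{gather}
 \Error\leq e^{-\tau\sqrt n},\label{eq:error}\\
 \Leak\leq ke^{-\lambda w}.\label{eq:leak}
\end{gather}
The rows of $B$ have weight at most $w$, and the rows and columns of $A$ have weight at most $K$. Encoding and decoding take at most $Knw$ operations.
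\end{thm}

The hypothesis on $R$ implies $H(X|Z)>0$, so $\Lambda>0$ by Lemma~\ref{lem:value}. The secrecy capacity is $\max[I(\widehat X;Y)-I(\widehat X;Z)]$, taken over Markov chains $\widehat X\leftrightarrow X\leftrightarrow YZ$ \cite{CK78}. As in \cite{MM09}, it is reached by coding for $\mu_{YZ|\widehat X}$ and simulating $\mu_{X|\widehat X}$ at the encoder. Duplicating a symbol makes the alphabet size of $\widehat X$ a prime power. Thus Theorem~\ref{thm:direct} achieves the secrecy capacity of every discrete memoryless channel, where $\Lambda$ is the exponent of $\mu_{Z|\widehat X}$.

The converse places no condition on $A$, the rate, or the error probability.

\begin{thm}
\label{thm:converse}
Let $B$ have $k$ rows and $\wt(B)\leq kw$. For any encoder satisfying $BX^n=M$, where $M$ is uniform on $\F^k$,
\[
 I(M;Z^n)\geq\frac{k}{8q}e^{-\Lambda w}.
\]
\end{thm}

Letting $\lambda$ approach $\Lambda$ and noting that $\wt(A)=O(n)$, we obtain the optimal density.

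\begin{cor}
Let $R$ be as in Theorem~\ref{thm:direct} and $\Lambda<\infty$. Let $\delta_n\leq1$ satisfy $\log(1/\delta_n)=o(n)$. Among codes with $\Rate\geq R$, vanishing error, and $\Leak\leq\delta_n$, the least value of $\wt(A)+\wt(B)$ is
\[
 [1+o(1)]\,\frac{nR}{\log q}\cdot\frac{\log(n/\delta_n)}{\Lambda}.
\]
\end{cor}

\begin{rem}
With a constant $w$, Theorem~\ref{thm:direct} already gives the rate, reliability, and normalized leakage of \cite[Theorem 1]{MM09}, with $O(n)$ nonzero entries and linear time. The choices $w=\Theta(\log n)$ and $w=\Theta(n)$ give polynomially and exponentially small total leakage.
\end{rem}

\begin{rem}
The decoder never reads the blocks of Step 4. They occupy an arbitrarily small fraction of the codeword, yet they carry almost all the weight of $B$. Their distribution can therefore be optimized against the eavesdropper alone. This is why $\Lambda$ depends on neither $R$, $\mu_X$, nor $\mu_{Y|X}$.
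\end{rem}

\section{Secret Key Agreement from Correlated Source Outputs}
Let $(X,Y,Z)$ be a stationary memoryless source. As in \cite{MM09}, the sender publishes $C\equiv AX^n$ and takes $M\equiv BX^n\in\F^k$ as the key. Let $\Error$ be the probability that the receiver fails to compute $M$ from $(C,Y^n)$. We use the criterion
\[
 \Leak\equiv k\log q-H(M|Z^n,C),
\]
which bounds both $I(M;Z^n,C)$ and the nonuniformity of the key.

The input distribution can no longer be chosen, and a plain random ensemble is optimal. Put $\ell\equiv\lfloor w/[q-1]\rfloor$ and generate each row of $B$ independently as follows. Start from the zero vector. For each $a\in\F\setminus\{0\}$, repeat $\ell$ times: choose a position uniformly and add $a$ to it.

\begin{thm}
\label{thm:ska}
Let $0<R<I(X;Y)-I(X;Z)$ and $k=\lceil nR/\log q\rceil$.
\begin{enumerate}
\item For any $A$ and $B$ with $\wt(B)\leq kw$, we have $\Leak\geq k\theta^w/2$.
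\item Let $\vartheta\equiv\theta$ if $\theta>0$, and let $\vartheta\in(0,1)$ be arbitrary otherwise. There are constants $\tau,K,w_0>0$ such that, for all sufficiently large $n$ and all integers $w$ with $w_0\leq w\leq n^\tau$, there are $A$ and $B$ satisfying
\[
 \Error\leq e^{-\sqrt n},\qquad \Leak\leq Kk\vartheta^w .
\]
The rows of $B$ have weight at most $w$, $\wt(A)\leq Kn\log w$, and each terminal uses at most $Knw$ operations.
\end{enumerate}
\end{thm}

Thus, for $\theta>0$, a strongly secure key with row weight $w$ is possible if and only if
\begin{equation}
 w\log(1/\theta)-\log n\to\infty .
 \label{eq:threshold}
\end{equation}
Example 2 shows that a wiretap encoder can do strictly better than this. For symmetric channels it cannot.

\begin{cor}
\label{cor:sym}
Let $W$ be symmetric, $\mu_X$ uniform, and $\theta>0$. Let $R,n,w,K$ be as in part 2 of Theorem~\ref{thm:ska}, and assume $Kk\theta^w<\log q$. Then there is a wiretap code with $\Rate\geq R$, rows of $B$ of weight at most $w$, average error probability at most $e^{-\sqrt n}$, and $\Leak\leq Kk\theta^w$. By Theorem~\ref{thm:converse}, this leakage is optimal up to a constant factor, and \eqref{eq:threshold} is the condition for semantic security.
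\end{cor}

\section{Proof of Theorems}

\subsection{Proof of Theorem~\ref{thm:direct}}
\label{sec:proof-direct}
We need four lemmas, whose proofs are in the Appendix. Lemmas~\ref{lem:dense} and~\ref{lem:expander} are standard.

\begin{lem}
\label{lem:dense}
Fix $\gamma>0$, and let $F$ be a uniformly random $l\times b$ matrix, with $b$ large. If $l\log q\geq b[H(X|Y)+\gamma]$, then $X^b$ can be recovered from $(FX^b,Y^b)$ with mean error probability $e^{-\Omega(b)}$. If $l\log q\leq b[H(X|Z)-\gamma]$, then the mean of $l\log q-H(FX^b|Z^b)$ is $e^{-\Omega(b)}$.
\end{lem}

\begin{lem}
\label{lem:inner}
For $0<R_1<I(X;Y)-I(X;Z)$ and $\delta>0$, there are an inner code with $\kappa\log q\geq bR_1$ and a distribution $Q$ with the following property. For \emph{every} $\uu\in\F^\kappa$, the error probability is at most $\delta$, and the distribution $V_{\uu}$ of the eavesdropper's output satisfies $d(V_{\uu},Q)\leq\delta$.
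\end{lem}

\begin{lem}
\label{lem:expander}
Let $c_0\equiv2^{-26}$, $0<\e\leq1$, and $L\geq16/\e$. There is a matrix $\Gamma$ with $L$ columns of weight $8$ and at most $\e L$ rows of weight $O(1/\e)$, such that every $\ee\in\F^L$ with $\wt(\ee)\leq c_0\e^2L$ can be computed from $\Gamma\ee$ in $O(L)$ operations. The implied constants are absolute.
\end{lem}

\begin{lem}
\label{lem:outer}
Let $1\leq\ell\leq N$, and fix $\ell$ disjoint groups of $\lfloor N/\ell\rfloor$ columns. Let the rows of the $k\times N$ matrix $G$ be independent, each having a one at a uniformly chosen position of each group and zeros elsewhere. For a subspace $\K\subset\F^k\times\F^N$ of row vectors, put $\K_G\equiv\{(\aalpha,\bbeta)\in\K:\bbeta=\aalpha G\}$. If $\dim\K\leq\rho$, then
\[
 E_G[\dim\K_G]\leq\rho\left[\frac{2[\rho+\ell]}N\right]^{\ell}.
\]
\end{lem}

First, we choose the parameters. Fix $\lambda<\lambda'<\Lambda$ and $R<R_1<I(X;Y)-I(X;Z)$. Take $\sigma\in(0,1)$ such that
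\begin{equation}
 \sigma+\frac{R+2\sigma\log q}{[1-\sigma]R_1}<1 .
 \label{eq:sigma}
\end{equation}
Since $\lambda'<\Lambda$, there is $g$ such that
\[
 8qI_g\leq p\equiv e^{-\lambda'g}/8 .
\]
Take a sharing scheme attaining $I_g$. Put $\e\equiv p\sigma/[8g]$ and $\delta\equiv c_0\e^2/4$, and take the inner code of Lemma~\ref{lem:inner}. None of these choices depends on $n$ or $w$. Now let
\[
 N\equiv\lfloor\sigma n/g\rfloor,\qquad \ell\equiv\lfloor[w-b]/g\rfloor .
\]
For large $w_0$ and small $\tau$ we have $1\leq\ell\leq pN$. Let $N_i$ be the length of $\vv_i$, take $\Gamma_i$ from Lemma~\ref{lem:expander}, and let $r$ be the first index with $N_r\leq\sqrt n$.

Step 3 carries at most $[k+N]/[1-\e]+\e n+O(\sqrt n)$ symbols, padding included. Each costs $b/\kappa\leq[\log q]/R_1$ channel uses. Step 4 costs at most $\sigma n$ channel uses. Since $\e\leq\sigma$, \eqref{eq:sigma} shows that everything fits into length $n$. The bounds on the weights follow from Section~\ref{sec:wiretap}. Multiplication by $G$ takes $O(k\ell)$ operations, and the rest of the encoding and decoding takes $O(n)$.

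Next, we prove \eqref{eq:error}. Given $(\mm,\bs)$, the inner blocks fail independently, each with probability at most $\delta$. Each $\vv_i$ with $i<r$ occupies $\Omega(\sqrt n)$ blocks, and each piece of $\vv_r$ is sent in $\Omega(\sqrt n)$ blocks. With probability $1-e^{-\Omega(\sqrt n)}$, at most a fraction $2\delta$ fails in each of these $O(\sqrt n)$ families of blocks. Then the majority vote is correct, and the estimate of $\vv_i$ has at most
\[
 2\delta\kappa\lceil N_i/\kappa\rceil\leq c_0\e^2N_i
\]
wrong symbols. By Lemma~\ref{lem:expander}, $\vv_{r-1},\ldots,\vv_0$ are recovered in turn.

Finally, we prove \eqref{eq:leak}. Let $M$ have any distribution. We give $\vv_1$ to the eavesdropper. She can then simulate all blocks except those carrying $\vv_0$ and those of Step 4.

For the inner code, $h^2(V_{\uu},V_{\uu'})\leq4\delta\leq\e/2$. For the sharing scheme, the output distribution given any $s$ has divergence at most $qI_g$ from the average output distribution. By the triangle inequality for $h$, any two of these distributions satisfy $h^2\leq4qI_g\leq p/2$. By Lemma~\ref{lem:erasure}, the leakage is at most that of an observer who sees
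\begin{itemize}
\item the vector $\vv_1=\Gamma_0\vv_0$,
\item each piece of $\vv_0$ with probability $\e$, and
\item each symbol of $\bs$ with probability $p$.
\end{itemize}
Given the erasure pattern, this observer knows exactly the values at $\vv_0$ of the linear forms in a subspace $\K\subset\F^k\times\F^N$. The subspace does not depend on $G$, $M$, or $\bs$. Since $\kappa\lceil N_0/\kappa\rceil\leq n$, the Chernoff bound gives
\[
 \dim\K\leq\e n+2\e n+2pN\leq3pN
\]
with probability $1-e^{-\Omega(n)}$.

The form $(\aalpha,\bbeta)$ takes the value $\aalpha M+[\bbeta-\aalpha G]\bs$. Extend a basis of $\K_G$ to a basis of $\K$. The forms in $\K_G$ are functions of $M$. The added forms have linearly independent vectors $\bbeta-\aalpha G$, so their values are jointly uniform and independent of $M$. Hence
\[
 I(M;Z^n)\leq E_{\K}[\dim\K_G]\log q ,
\]
and the right side does not depend on $p_M$. We average it over $G$, using Lemma~\ref{lem:outer} with $\rho=3pN$, and $\dim\K\leq n$ on the exceptional event. It follows that some $G$ satisfies
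\begin{align*}
 \Leak&\leq\left[3pN[8p]^{\ell}+ne^{-\Omega(n)}\right]\log q\\
 &\leq 2ne^{-\lambda'[w-b-g]}\log q\\
 &\leq ke^{-\lambda w},
\end{align*}
where the second inequality holds for small $\tau$ and the third for large $w_0$.\done

\subsection{Proof of Theorem~\ref{thm:converse}}
Let $w_j$ be the weight of the $j$-th row of $B$. This row, together with the distribution of the inputs on its support, is a sharing scheme of length $w_j$ for $M_j$. The symbols $M_j$ are independent, so
\[
 I(M;Z^n)\geq\sum_{j=1}^kI(M_j;Z^n)\geq\sum_{j=1}^kI_{w_j}
 \geq\frac1{8q}\sum_{j=1}^ke^{-\Lambda w_j}\geq\frac k{8q}e^{-\Lambda w}.
\]
The last two inequalities use Lemma~\ref{lem:limit} and convexity.\done

\subsection{Proof of Theorem~\ref{thm:ska}}
Let $w_j$ be the row weights of $B$. By \eqref{eq:fourier}, \eqref{eq:amgm}, and convexity,
\[
 \Leak\geq\sum_j[\log q-H(M_j|Z^n)]\geq\frac12\sum_j\theta^{w_j}\geq\frac k2\theta^w .
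\]
This proves part 1. In the proof of part 2, $w_0$ is sufficiently large and $\tau$ is sufficiently small.

First, we construct $A$. Fix $R'>R$, $R_1>H(X|Y)$, and $\gamma>0$ such that
\begin{equation}
 R'+R_1+2\gamma<H(X|Z).
 \label{eq:rates}
\end{equation}
Let $A_0$ be a random matrix with $b$ columns and $l\equiv\lfloor bR_1/\log q\rfloor$ rows. We have
\[
 I(X_j;A_0X^b|Z^b)\leq l\log q-H(A_0X^b|Z^b,X_j),
\]
and Lemma~\ref{lem:dense}, applied to the other $b-1$ coordinates, bounds the mean of the right side. So we can take $b=O(\log w)$ and fix $A_0$ such that the block error probability and all $b$ of these mutual informations are at most $w^{-5}$. Put
\[
 \theta'_t\equiv\frac1b\sum_{j=1}^bE\left|E[\chi(tX_j)|Z^b,A_0X^b]\right|^2 .
\]
By the orthogonality of conditional expectations and Pinsker's inequality,
\begin{equation}
 \theta'_t\leq\theta_t+2w^{-5}\leq\theta_t+1/w .
 \label{eq:thetaprime}
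\end{equation}

We discard fewer than $b$ source symbols and assume that $n=bL$ and $k\log q\leq nR'$. Let $A_1$ be block diagonal with $L$ blocks $A_0$, and put
\[
 \beta\equiv\frac{L}{4w^2},\qquad \e\equiv\frac{\beta}{8n\log q}=\frac1{32bw^2\log q}.
\]
Let $\Gamma$ be the matrix of Lemma~\ref{lem:expander} with $n$ columns, and let $A$ consist of the rows of $A_1$ and $\Gamma$. Then $\wt(A)=O(n\log w)$, and $\Gamma X^n$ takes at most $e^{\beta/8}$ values.

The receiver decodes each block from a table of size $w^{O(1)}\leq n$ and corrects the result by using $\Gamma X^n$. Since $w^{-5}\leq c_0\e^2/2$, this fails with probability at most $\exp(-c_0\e^2L/6)\leq e^{-\sqrt n}$. Each terminal uses $O(nw)$ operations.

Next, we express the mean leakage through pairs of posterior samples. For $\dd\in\F^n$, let
\[
 \psi_t(\dd)\equiv\frac1n\sum_{i=1}^n\chi(td_i),\qquad
 \Psi(\dd)\equiv\prod_{t\neq0}\psi_t(\dd).
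\]
A random row $\rr$ of $B$ satisfies $E[\chi(t\rr\cdot\dd)]=\Psi(\dd)^\ell$ for every $t\neq0$. Hence
\begin{equation}
 q\Pr(\rr\cdot\dd=0)=1+[q-1]\Psi(\dd)^\ell .
 \label{eq:collision}
\end{equation}
Write $X$ for $X^n$ and put $T\equiv(Z^n,A_1X)$. Fix $j\leq k$, and let $B'$ consist of the first $j-1$ rows of $B$. Let $X'$ be a conditionally independent copy of $X$ given $(B',T,\Gamma X,B'X)$. The $j$-th row is independent of $(B',X,X')$, so \eqref{eq:fourier} gives
\begin{equation}
 E_B\left[\log q-H(M_j|Z^n,C,M^{j-1})\right]\leq[q-1]E\left|\Psi(X-X')\right|^\ell .
 \label{eq:step}
\end{equation}
The left sides, summed over $j$, equal $E_B[\Leak]$. Let
\[
 \D\equiv\{\dd:|\psi_t(\dd)-\theta'_t|>1/w\ \text{for some}\ t\neq0\}.
\]
For $\dd\notin\D$, \eqref{eq:thetaprime} gives $|\psi_t(\dd)|\leq\min\{1,\theta_t+2/w\}$, and therefore
\begin{equation}
 |\Psi(\dd)|^\ell\leq\left[\vartheta^{q-1}+2[q-1]/w\right]^\ell=O(\vartheta^w).
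 \label{eq:good}
\end{equation}
It remains to prove that $\Pr(X-X'\in\D)\leq\vartheta^w$.

Let $p(\cdot|T)$ denote conditional probability given $T$, with the matrices fixed. We remove the two events
\begin{align*}
 \mathcal E_1&:\quad p(\Gamma X,B'X|T)<e^{-\beta/4}q^{-[j-1]},\\
 \mathcal E_2&:\quad p(X'|T)>e^{-n[R'+\gamma]}.
\end{align*}
The pair $(\Gamma X,B'X)$ takes at most $e^{\beta/8}q^{j-1}$ values, so $\Pr(\mathcal E_1)\leq e^{-\beta/8}$. To bound $\Pr(\mathcal E_2)$, note that $(X',T)$ is distributed as $(X,T)$ and that
\[
 p(X|T)=\frac{\mu(X|Z^n)}{\mu(A_1X|Z^n)}.
\]
The denominator is at least $e^{-n[R_1+\gamma]}$ except with probability $e^{-n\gamma}$. By \eqref{eq:rates}, the numerator is at most $e^{-n[R'+R_1+2\gamma]}$ except with probability $e^{-\Omega(n)}$. Hence $\Pr(\mathcal E_2)=e^{-\Omega(n)}$.

Outside $\mathcal E_1$, the conditional probability of $X'=\xx'$ given $(B',T,X)$ is at most
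\[
 e^{\beta/4}q^{j-1}p(\xx'|T)\,\mathbf 1\{B'[X-\xx']=\boldsymbol 0\}.
\]
We average this bound over $B'$, which is independent of $(X,T)$, and use \eqref{eq:collision}. This gives
\begin{equation}
 \Pr(X-X'\in\D,\ \mathcal E_1^c,\ \mathcal E_2^c)
 \leq e^{\beta/4}E\sum_{\xx'}p(\xx'|T)\left[1+[q-1]|\Psi(X-\xx')|^\ell\right]^k,
 \label{eq:main}
\end{equation}
where the sum is over those $\xx'$ with $X-\xx'\in\D$ and $p(\xx'|T)\leq e^{-n[R'+\gamma]}$. We split the sum according to whether $|\Psi(X-\xx')|>1-\eta$, where $\eta>0$ is a small constant.

If $|\Psi(\dd)|>1-\eta$, then $|\psi_t(\dd)|>1-\eta$ for all $t$. By Parseval's identity, the type $\nu$ of $\dd$ satisfies
\[
 \max_x\nu(x)\geq\sum_x\nu(x)^2>1-2\eta .
\]
We fix $\eta$ so small that there are at most $e^{n\gamma/2}$ such vectors. Their contribution to the sum is at most $e^{n\gamma/2}e^{-n[R'+\gamma]}q^k\leq e^{-n\gamma/2}$.

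For the other terms, the $k$-th power in \eqref{eq:main} is at most $\exp(kq[1-\eta]^\ell)\leq e^{\beta/4}$. This holds because $[1-\eta]^\ell$ is exponentially small in $w$, whereas $\beta/n=1/[4bw^2]$. Their mean contribution is therefore at most $e^{\beta/4}\Pr(X-X''\in\D)$, where $X''$ is a conditionally independent copy of $X$ given $T$ alone. The $L$ blocks of $(X,X'')$ are i.i.d. So $\psi_t(X-X'')$ is an average of $L$ independent variables of modulus at most one and mean $\theta'_t$. Hoeffding's inequality, applied to the real and imaginary parts, gives $\Pr(X-X''\in\D)\leq4qe^{-\beta}$.

Collecting the bounds, we have
\[
 \Pr(X-X'\in\D)\leq e^{-\beta/8}+e^{-\Omega(n)}+e^{\beta/4-n\gamma/2}+4qe^{-\beta/2}\leq\vartheta^w ,
\]
where the last inequality holds because $\beta/w\to\infty$ uniformly for $w\leq n^\tau$. By \eqref{eq:step} and \eqref{eq:good}, $E_B[\Leak]=O(k\vartheta^w)$, and some $B$ attains this bound.\done

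\subsection{Proof of Corollary~\ref{cor:sym}}
Take $A$ and $B$ from Theorem~\ref{thm:ska}, and let $\Delta<\log q$ be the leakage of the key. Then $H(M|C)>[k-1]\log q$. Since $X^n$ is uniform, $B$ maps the kernel of $A$ onto $\F^k$. Hence $M$ is uniform and independent of $C$, and $\Delta=I(M;Z^n|C)$.

Let the encoder choose uniformly from $\C_{AB}(\cc,\mm)$. Translation by a vector $\xx$ permutes the outputs and moves $(\cc,\mm)$ to $(\cc+A\xx,\mm+B\xx)$. So $D(P_{Z^n|\cc,\mm}\|P_{Z^n|\cc})$ is the same for all $\cc$ in the image of $A$ and all $\mm$, and it equals $\Delta$. This gives $I(M;Z^n)\leq\Delta$ for every such $\cc$ and every $p_M$. Finally, choose $\cc$ for which the error probability is at most its mean.\done

\section{Conclusion}
We found the optimal exponent of the leakage as a function of the row weight for every discrete memoryless wiretap channel, and attained it with semantically secure codes that run in time $O(nw)$. For key agreement and for symmetric eavesdroppers, the leakage was determined up to a constant factor.

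Some questions remain. For asymmetric channels we have no single-letter formula for $\Lambda$, and Example 2 rules out the obvious candidate. Our two-sided approximation of $\Lambda$ is limited to binary inputs. The converse concerns the matrix $B$ and is not a lower bound on running time. We have not treated the universal codes of \cite{MM09}.

\appendix

\subsection{Proof of Lemma~\ref{lem:erasure}}
Consider one channel $V$ with parameter $p$. For a real function $f$, let $\bar f(u)\equiv\sum_zV(z|u)f(z)$. Factoring $V(z|u)-V(z|u')$ as a difference of squares and using the Cauchy--Schwarz inequality, we have
\[
 [\bar f(u)-\bar f(u')]^2\leq p\sum_z[V(z|u)+V(z|u')]f(z)^2 .
\]
Averaging over independent $u,u'$ with any distribution $P$ gives $\mathrm{Var}_P(\bar f)\leq pE_{PV}[f^2]$. For a signed measure $\nu$ of total mass zero on the support of $P$, it follows that
\[
 \Big[\sum\nu\bar f\Big]^2\leq pE_{PV}[f^2]\sum\frac{\nu^2}P .
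\]
Taking $f=\nu V/PV$ yields $\sum[\nu V]^2/PV\leq p\sum\nu^2/P$. By Taylor's formula,
\[
 D(P\|P')=\int_0^1[1-t]\sum\frac{[P-P']^2}{tP+[1-t]P'}\,dt ,
\]
and so $D(PV\|P'V)\leq pD(P\|P')$.

Let $T'\equiv(T,Z_1,\ldots,Z_{i-1},\widetilde U_{i+1},\ldots,\widetilde U_r)$. Since $(M,T')\leftrightarrow U_i\leftrightarrow Z_i$ is a Markov chain,
\[
 I(M;Z_i|T')\leq p_iI(M;U_i|T')=I(M;\widetilde U_i|T').
\]
We can therefore replace $Z_i$ by $\widetilde U_i$ for $i=r,\ldots,1$ without decreasing the mutual information.\done

\subsection{Proof of Lemma~\ref{lem:limit}}
Take a scheme attaining $I_g$. The output distribution given any $s$ has divergence at most $qI_g$ from the average, so any two of these distributions satisfy $h^2\leq4qI_g$. Assume first that $p\equiv8qI_g<1$. Send $r$ independent uniform symbols by $r$ copies of the scheme. This is a scheme of length $rg$ for their sum. In the erasure model, the sum is hidden unless all $r$ symbols are revealed. Lemma~\ref{lem:erasure} gives $I_{rg}\leq p^r\log q$. Since $I_g$ is nonincreasing in $g$,
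\[
 \liminf_{g'\to\infty}\frac1{g'}\log\frac1{I_{g'}}\geq\frac1g\log\frac1{8qI_g}.
\]
This also holds when $p\geq1$, because the left side is nonnegative. Taking the upper limit in $g$ shows that $\Lambda$ exists, and the display is then the claimed bound.\done

\subsection{Proof of Lemma~\ref{lem:value}}
We begin with a lower bound on $\Lambda$. Let $X^g$ have any distribution, and assume that $S=\ba\cdot X^g$ satisfies $\Phi(S|Z^g)\leq1/[8q^2]$. By \eqref{eq:fourier} and Pinsker's inequality, each value of $S$ has probability at least $1/[2q]$. Making $S$ uniform while keeping the distribution of $X^g$ given $S$, we obtain
\begin{equation}
 I_g\leq\frac1q\sum_sD(P_{Z^g|s}\|P_{Z^g})\leq2I(S;Z^g)\leq2\Phi(S|Z^g).
 \label{eq:reweight}
\end{equation}
Part 1 follows by taking i.i.d.\ inputs and a vector $\ba$ for which \eqref{eq:amgm} is an equality.

Next, assume that for each $t\neq0$ there is a complex function $f_t$ with $E[f_t(Z)|X=x]=\chi(tx)$ for all $x$. Let $L_t\equiv\max_xE[|f_t(Z)|^2|X=x]\geq1$, and let $L$ be the geometric mean of these numbers. For any sharing scheme, put $F_t\equiv\prod_{i:a_i\neq0}f_{ta_i}(Z_i)$. Then
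\[
 E[\overline{F_t}\chi(tS)]=1,\qquad E|F_t|^2\leq\prod_{i:a_i\neq0}L_{ta_i}.
\]
The Cauchy--Schwarz inequality gives $E|E[\chi(tS)|Z^g]|^2\geq1/E|F_t|^2$. Summing over $t$ and comparing the arithmetic and geometric means, we have $\Phi(S|Z^g)\geq[q-1]L^{-g}$. By \eqref{eq:fourier}, $I_g\geq L^{-g}/2$ and $\Lambda\leq\log L$. If the rows of $W$ are linearly independent, the functions $f_t$ exist. This proves part 3.

For part 2, we may assume $\theta>0$ by part 1. Under the uniform input, $m_t(z)\equiv E[\chi(tX)|Z=z]$ satisfies $m_t(z+a)=\chi(ta)m_t(z)$. It follows that $E[m_t(Z)|X=x]=\theta_t\chi(tx)$ and $E[|m_t(Z)|^2|X=x]=\theta_t$ for every $x$. So $f_t=m_t/\theta_t$ gives $L=1/\theta$.

Finally, we prove part 4. The product of $r$ minimizers shows that $J_{rg}\leq J_g^r$, and \eqref{eq:reweight} gives the lower bound on $\Lambda$. For the upper bound, let $\varsigma(\xx)\equiv(-1)^{x_1+\cdots+x_g}$. The quantity minimized in $J_g$ equals the maximum of $E[2\varsigma(X^g)F(Z^g)-F(Z^g)^2]$ over functions $F$ with values in $[-1,1]$. This expectation is linear in the input distribution and concave in $F$. By the minimax theorem, there is $F$ such that
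\[
 \alpha(\xx)\equiv\varsigma(\xx)E[F|\xx],\qquad \beta(\xx)\equiv E[F^2|\xx]
\]
satisfy $2\alpha(\xx)-\beta(\xx)\geq J_g$ for all $\xx$. In particular, $\alpha\geq J_g/2$ and $\beta\leq2\alpha$. For the product of $r$ copies of $F$, the corresponding functions satisfy $\alpha_r\geq[J_g/2]^r$ and $\beta_r\leq2^r\alpha_r$. If $J_g>0$, every distribution of $X^{rg}$ therefore satisfies
\[
 \Phi(X_1+\cdots+X_{rg}|Z^{rg})\geq\frac{[E\alpha_r]^2}{E\beta_r}\geq[J_g/4]^r .
\]
In a sharing scheme, replacing the inputs with $a_i=0$ by zeros does not increase the leakage. So \eqref{eq:fourier} gives $I_{rg}\geq[J_g/4]^r/2$, which proves the upper bound.\done

\subsection{Proof of Lemma~\ref{lem:dense}}
Two distinct vectors collide under $F$ with probability $q^{-l}$. For the first claim, search for a vector with the given syndrome and conditional probability at least $e^{-b[H(X|Y)+\gamma/2]}$. The vector $X^b$ meets this threshold with probability $1-e^{-\Omega(b)}$, and another candidate collides with it with probability at most $e^{-b\gamma/2}$.

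For the second claim, Jensen's inequality gives
\[
 E_F\left[l\log q-H(FX^b|Z^b)\right]\leq E\log\left(1+q^l\mu(X^b|Z^b)\right).
\]
The logarithm is always $O(b)$, and it is at most $e^{-b\gamma/2}$ with probability $1-e^{-\Omega(b)}$.\done

\subsection{Proof of Lemma~\ref{lem:inner}}
Take $R_1<R_2<H(X|Z)-H(X|Y)$ and an integer $J$ with $JR_2\geq[J+1]R_1$. Let $\xi\equiv\min\{1,\delta\}/[4[J+1]]$. By Lemma~\ref{lem:dense} and Pinsker's inequality, there are a length $b'$ and matrices $F,F'$ with the following properties:
\begin{itemize}
\item $F'$ has $\kappa'$ rows, where $\kappa'\log q\geq b'R_2$;
\item $X^{b'}$ can be recovered from $(FX^{b'},Y^{b'})$ with error probability at most $\xi$;
\item the distribution of $(FX^{b'},F'X^{b'},Z^{b'})$ is within distance $\xi$ of the product of the uniform distribution and $\mu_Z^{b'}$.
\end{itemize}
Since $\xi<1/2$, the map $(F,F')$ is surjective. To send $\uu$ with syndrome $\cc$, draw from $\mu_X^{b'}$ conditioned on $\C_{FF'}(\cc,\uu)$. If this coset has probability zero, use any of its elements. Let $V'_{\cc,\uu}$ be the eavesdropper's output distribution.

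Making $(\cc,\uu)$ uniform changes the joint distribution by at most $\xi$. So the mean error probability and the mean of $d(V'_{\cc,\uu},\mu_Z^{b'})$ are each at most $2\xi$. Fix $\cc$ for which both means over $\uu$ are at most $4\xi$.

To send $(\uu_1,\ldots,\uu_J)$, draw a uniform $\dd\in\F^{\kappa'}$ and send $\dd,\uu_1+\dd,\ldots,\uu_J+\dd$ by this code as $\xx_0,\ldots,\xx_J$. Then $F\xx_j=\cc$ and $\uu_j=F'[\xx_j-\xx_0]$, which defines $A_0$, $\cc_0$, and $B_0$ with $b=[J+1]b'$ and $\kappa=J\kappa'$. For every fixed message, each of the $J+1$ vectors sent is uniform. Hence the error probability is at most $4[J+1]\xi\leq\delta$, and the eavesdropper's output is within distance $4J\xi\leq\delta$ of
\[
 Q\equiv E_{\dd}[V'_{\cc,\dd}]\times\mu_Z^{Jb'}.
\]
\done

\subsection{Proof of Lemma~\ref{lem:expander}}
The argument is that of \cite{SS96}. Let $r\equiv\lfloor\e L/8\rfloor\geq\e L/16$. Take eight independent random partitions of the columns into $r$ cells whose sizes differ by at most one. The rows of $\Gamma$ are the indicator vectors of the cells.

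Expose the $8t$ incidences of a set of $t\leq L/2$ columns one at a time. Each falls into a previously met cell with conditional probability at most $4t/r$. Thus the probability that some set of $t$ columns meets at most $6t$ rows is at most
\[
 \binom Lt2^{8t}\left[\frac{4t}r\right]^{2t}\leq\left[\frac{2^{20}et}{\e^2L}\right]^t\leq4^{-t}
\]
for $1\leq t\leq5c_0\e^2L$. Fix $\Gamma$ for which none of these events occurs. A set of $t$ columns in this range then meets more than $4t$ rows exactly once. So it contains a column that has at least five rows to itself.

The decoder starts from the estimate zero and keeps the syndrome of the residual error. Whenever five rows of some column have the same nonzero syndrome value, it adds this value to that coordinate of the estimate. Each step lowers the weight of the syndrome by at least two. So there are at most $4\wt(\ee)$ steps, and the residual error always has weight at most $5\wt(\ee)$. By the previous paragraph, a step is available until the residual error is zero. Updating the list of available steps costs $O(1/\e)$ operations per step, and the total is $O(L)$.\done

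\subsection{Proof of Lemma~\ref{lem:outer}}
We first use a counting argument in the manner of \cite{Odl88}. The elements of an affine subspace of dimension at most $\rho$ are determined by their values on some set of at most $\rho$ coordinates. If $\rho_i$ of these coordinates lie in the $i$-th group, the subspace contains at most $\prod_i[\rho_i+1]\leq[\rho/\ell+1]^\ell$ possible rows of $G$. Since $\lfloor N/\ell\rfloor\geq N/[2\ell]$, a random row lies in the subspace with probability at most $[2[\rho+\ell]/N]^\ell$.

Choose a basis of $\K$ that begins with vectors $(\boldsymbol 0,\bbeta)$ and continues with vectors $(\aalpha_i,\bbeta_i)$, where the $\aalpha_i$ are in reduced echelon form with pivots $j_i$. Apply the map $(\aalpha,\bbeta)\mapsto\bbeta-\aalpha G$, whose kernel on $\K$ is $\K_G$. The first group of basis vectors has linearly independent images. So $\dim\K_G$ is the number of $i$ for which $\bbeta_i-\aalpha_iG$ lies in the span of the earlier images.

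The earlier images do not involve the $j_i$-th row of $G$, and $\aalpha_iG$ contains this row with coefficient one. Given all other rows, the event for $i$ thus says that this row lies in a fixed affine subspace of dimension at most $\rho$. Summing over the at most $\rho$ values of $i$ proves the lemma.\done

\end{document}
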